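\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WSR}{\mathrm{WSR}}
\newcommand{\HSR}{\mathrm{HSR}}
\newcommand{\WPSR}{\mathrm{WPSR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\POT}[1]{\mathcal{P}(#1)}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\res}{\mathord{\restriction}}
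\newcommand{\cat}{{}^\frown}

\title{Structural reflection at every width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagaria and L\"ucke characterized the cardinals $\kappa$ at which structures of
size $\kappa$, or substructures of products of size $\kappa$, reflect below
$\kappa$ for all classes that are $\Sigma_{n+1}$-definable from parameters in
$V_\kappa$. We solve the corresponding problems for every size
$\lambda\geq\kappa$ and, for reflection into $V_\kappa$, for every bound on the
rank of the parameters. The answers are given by two scales of large cardinals,
indexed by a width $\lambda$, which both start at strong unfoldability. We show
by forcing that each scale can be cut off at any prescribed width. We also show
that the scales separate at the first step: product reflection at width
$\kappa^+$ for $\Sigma_2$-definable classes is equiconsistent with a strong
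cardinal, and elementary reflection at this width is much stronger, although
neither implies that a measurable cardinal exists.
\end{abstract}

\maketitle

\section{Introduction}

Principles of Structural Reflection say that all members of a definable class of
structures are accounted for by its small members. Depending on what this is
taken to mean, they characterize different large cardinals (see \cite{BagSR}).
Elementary embeddings of small members into arbitrary ones lead to supercompact
cardinals, $C^{(n)}$-extendible cardinals and Vop\v{e}nka's Principle
\cite{Mag,BagCn}. Homomorphisms from the product of the small members lead to
strong cardinals, $\Sigma_n$-strong cardinals and Woodinness \cite{Wil,BW}.
Bagaria and L\"ucke \cite{BL} found that both hierarchies drop to one and the
same hierarchy, running from strongly unfoldable to subtle cardinals, if
reflection below $\kappa$ is only demanded of objects of size $\kappa$.

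Their characterizations tie three things to the single cardinal $\kappa$: the
place below which one reflects, the size of what is reflected, and the rank of
the parameters. In this paper the three vary independently.

\subsection{Weak Structural Reflection}

We work in $\ZFC$. A \emph{class of structures} is a non-empty class of
structures for one countable language. We write $C^{(n)}$ for the class of all
$\theta$ with $V_\theta\prec_{\Sigma_n}V$, so that $C^{(1)}$ consists of the
uncountable $\theta$ with $|V_\theta|=\theta$.

\begin{definition}
Let $\Ce$ be a class of structures and let $\kappa\leq\lambda$ be infinite
cardinals.
\begin{enumerate}
\item $\WSR_\Ce(\kappa,\lambda)$ says that $\Ce$ has a member of size less than
$\kappa$, and that every $B\in\Ce$ of size $\lambda$ receives an elementary
embedding from such a member.
\item $\HSR^-_\Ce(\kappa,\lambda)$ says that every $B\in\Ce$ of size $\lambda$
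receives an elementary embedding from a member of $\Ce\cap H_\kappa$.
\item $\WPSR_\Ce(\kappa,\lambda)$ says that $\Ce\cap V_\kappa\neq\emptyset$, and
that every substructure of $\prod(\Ce\cap V_\kappa)$ of size at most $\lambda$
has a homomorphism into every member of $\Ce$.
\end{enumerate}
\end{definition}

For $\lambda=\kappa$ these are the principles $\WSR_\Ce(\kappa)$,
$\HSR^-_\Ce(\kappa)$ and $\WPSR_\Ce(\kappa)$ of \cite{BL}, the first of which
goes back to \cite{BV}. The following result combines Theorems 1.10, 1.13, 1.30
and 1.32 of \cite{BL}. What we need about the large cardinals in it is recalled
in Section \ref{sec:ends}.

\begin{theorem}[Bagaria--L\"ucke]\label{thm:BL}
Let $n>0$, let $\kappa$ be an infinite cardinal, and let $\Ce$ range over the
classes of structures that are $\Sigma_{n+1}$-definable from parameters in
$V_\kappa$.
\begin{enumerate}
\item $\WSR_\Ce(\kappa,\kappa)$ holds for all $\Ce$ if and only if $\kappa$ is
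$C^{(n)}$-strongly unfoldable or a limit of supercompact cardinals (for $n=1$),
respectively of $C^{(n-1)}$-extendible cardinals (for $n>1$).
\item $\WPSR_\Ce(\kappa,\kappa)$ holds for all $\Ce$ if and only if $\kappa$ is
$C^{(n)}$-strongly unfoldable or a limit of $\Sigma_{n+1}$-strong cardinals.
\end{enumerate}
\end{theorem}

L\"ucke \cite{LuSR,LuWC} has studied reflection at $\lambda=\kappa$ when only the
cardinality of the small structure is bounded and $\kappa$ need not be correct.
That leads to weakly shrewd cardinals, and we do not pursue it here.

\subsection{Two scales of large cardinals}

Given a class $D$, put $\VV_\theta=\langle V_\theta,\in,D\cap V_\theta\rangle$.
Let $\kappa<\theta$ be limit ordinals and let $\Aa\subseteq\POT{V_\kappa}$. A
\emph{$(\theta,D)$-extension of $(\kappa,\Aa)$} is an elementary extension
\[
\langle\VV_\kappa,A\rangle_{A\in\Aa}\ \prec\
\langle N,E,D^*,A^*\rangle_{A\in\Aa}
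\]
that has $\VV_\theta$ as a rank-initial segment. This means that
$V_\theta\subseteq N$, that the $E$-predecessors of each $x\in V_\theta$ are its
elements, that $V_\alpha^N=V_\alpha$ for $\alpha<\theta$, and that
$D^*\cap V_\theta=D\cap V_\theta$. We do not require $N$ to be well-founded (but
see Lemma \ref{lem:embedding}).

\begin{definition}\label{def:width}
Let $D$ be a class and let $\kappa\leq\lambda$ be infinite cardinals.
\begin{enumerate}
\item $\kappa$ is \emph{$D$-strongly unfoldable of width $\lambda$} if it is
inaccessible and $(\kappa,\Aa)$ has a $(\theta,D)$-extension for every
$\Aa\subseteq\POT{V_\kappa}$ of size at most $\lambda$ and every limit ordinal
$\theta>\kappa$.
\item $\kappa$ is \emph{$D$-shrewd of width $\lambda$} if for every
$\theta\in C^{(1)}$ above $\lambda$ and every $z\in V_\theta$ there are
$\bar\kappa\leq\bar\lambda<\bar\theta<\kappa$ with $\bar\theta\in C^{(1)}$, a
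model $X\prec\VV_{\bar\theta}$ with
$V_{\bar\kappa}\cup(\bar\lambda+1)\subseteq X$, and an elementary embedding
$j:X\to\VV_\theta$ such that $j\res V_{\bar\kappa}$ is the identity,
$j(\bar\kappa)=\kappa$, $j(\bar\lambda)=\lambda$ and $z\in\ran(j)$.
\end{enumerate}
We omit $D$ when it is empty.
\end{definition}

The first notion is modelled on the end extensions of Villaveces \cite{Vil}. The
second is modelled on L\"ucke's embedding characterization \cite{LuSR} of
Rathjen's shrewd cardinals \cite{Rat}. The idea of raising the width is due to
Schanker \cite{Sch1,Sch2}, who obtained weak measurability and near
supercompactness from weak compactness in this way. Those two properties can hold
at the least weakly compact cardinal \cite{CGHS}, so they do not give
$\Sigma_2$-reflection. Our main results are the following two theorems.

\begin{theorem}\label{thm:SR}
Let $n>0$, let $\rho$ be an ordinal and let $\kappa\leq\lambda$ be infinite
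cardinals. The following are equivalent:
\begin{enumerate}
\item Some cardinal in the interval $(\rho,\kappa]$ is $C^{(n)}$-shrewd of width
$\lambda$.
\item $\HSR^-_\Ce(\kappa,\lambda)$ holds for all classes of structures that are
$\Sigma_{n+1}$-definable from parameters in $V_{\rho+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:PSR}
Let $n>0$, let $\rho$ be an ordinal and let $\kappa\leq\lambda$ be infinite
cardinals. The following are equivalent:
\begin{enumerate}
\item Some cardinal in the interval $(\rho,\kappa]$ is $C^{(n)}$-strongly
unfoldable of width $\lambda$.
\item $\WPSR_\Ce(\kappa,\lambda)$ holds for all classes of structures that are
$\Sigma_{n+1}$-definable from parameters in $V_{\rho+1}$.
\end{enumerate}
\end{theorem}

Nothing is assumed about cardinal arithmetic or about the correctness of
$\kappa$. In each theorem it suffices to test (2) on a single class, which is
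defined from $\rho$ and does not depend on $\kappa$ or $\lambda$. The case
$\rho=0$ describes the parameter-free principles. If instead $\rho$ runs through
all ordinals below $\kappa$, we obtain Theorem \ref{thm:BL} for every width.

\begin{corollary}\label{cor:bold}
Let $n>0$, let $\kappa\leq\lambda$ be infinite cardinals, and let $\Ce$ range
over the classes of structures that are $\Sigma_{n+1}$-definable from parameters
in $V_\kappa$.
\begin{enumerate}
\item $\WSR_\Ce(\kappa,\lambda)$ holds for all $\Ce$ if and only if $\kappa$ is
$C^{(n)}$-shrewd of width $\lambda$ or a limit of supercompact cardinals (for
$n=1$), respectively of $C^{(n-1)}$-extendible cardinals (for $n>1$).
\item $\WPSR_\Ce(\kappa,\lambda)$ holds for all $\Ce$ if and only if $\kappa$ is
$C^{(n)}$-strongly unfoldable of width $\lambda$ or a limit of
$\Sigma_{n+1}$-strong cardinals.
\end{enumerate}
\end{corollary}

At width $\kappa$ both notions coincide with $C^{(n)}$-strong unfoldability, and
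$C^{(n)}$-strong unfoldability of width $2^\kappa$ is $\Sigma_{n+1}$-strongness
(Proposition \ref{prop:ends}). So the corollary contains both Theorem
\ref{thm:BL} and the characterization of unrestricted product reflection from
\cite{BW}. In the same way, the next result joins the characterizations of subtle
and of Woodin cardinals in \cite[Theorems 1.34 and 1.28]{BL}, which correspond to
$F(\kappa)=\kappa$ and $F(\kappa)=2^\kappa$.

\begin{corollary}\label{cor:delta}
Let $\delta$ be inaccessible and let $F$ be a non-decreasing map from the set of
infinite cardinals below $\delta$ to itself with $F(\kappa)\geq\kappa$. The
following are equivalent:
\begin{enumerate}
\item For every $D\subseteq V_\delta$, some $\kappa<\delta$ is $D$-strongly
unfoldable of width $F(\kappa)$ in $V_\delta$.
\item For every class of structures $\Ce\subseteq V_\delta$, the principle
$\WPSR_\Ce(\kappa,F(\kappa))$ holds for some $\kappa<\delta$.
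\end{enumerate}
The same is true for $D$-shrewdness and $\HSR^-$.
\end{corollary}

\subsection{Optimality}

Under $\GCH$ the product scale has only its two ends. In general, no step of
either scale can be omitted, at successor widths or at limit widths.

\begin{theorem}\label{thm:force}
Assume $\GCH$. Let $\delta$ be a Woodin cardinal and let $F:\delta\to\delta$ send
each $\beta$ to an infinite cardinal greater than $\beta$. In some
cofinality-preserving forcing extension, $\delta$ is inaccessible and the
following hold:
\begin{enumerate}
\item For every $D\subseteq V_\delta$ there is $\kappa<\delta$ which, in
$V_\delta$, is $D$-strongly unfoldable of every width in $[\kappa,F(\kappa))$. If
$\delta$ is a Vop\v{e}nka cardinal in the ground model, then $\kappa$ can be
taken to be $D$-shrewd of all these widths.
\item In $V_\delta$, no $\kappa$ is $F$-strongly unfoldable of width $F(\kappa)$.
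\item If $F(\beta)=|\beta+\omega|^{++}$, then no cardinal below $\delta$ is
measurable.
\end{enumerate}
\end{theorem}

For functions that are computed correctly in every $V_\theta$ with
$\theta\in C^{(1)}$, such as $F(\beta)=|\beta+\omega|^{+\gamma}$ with
$0<\gamma<\omega_1$, the prefix $F$ in (2) can be dropped.

The principles of \cite{BL} are compatible with $V=L$. The next theorem
determines the cost of enlarging the substructures by a single cardinal.

\begin{theorem}\label{thm:con}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item There is a strong cardinal.
\item For some $\kappa$, the principle $\WPSR_\Ce(\kappa,\kappa^+)$ holds for all
classes of structures that are $\Sigma_2$-definable without parameters.
\item Some $\kappa$ is strongly unfoldable of width $\kappa^+$, and there are no
measurable cardinals.
\end{enumerate}
\end{theorem}

In contrast, shrewdness of width $\kappa^+$ gives an inner model with a proper
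class of Woodin cardinals (Proposition \ref{prop:square}). Thus the agreement of
elementary and product reflection discovered in \cite{BL} ends exactly at width
$\kappa$.

Widths are needed even for the original principles. If $\kappa$ is as in (3),
then by Theorem \ref{thm:PSR} the principle $\WPSR_\Ce(\kappa^+)$ of \cite{BL}
holds for all parameter-free $\Sigma_2$-classes, although $\kappa^+$ is not
strongly unfoldable and no strong cardinal exists.

\section{Reflection from large cardinals}\label{sec:basic}

Fix a class $D$. All arguments in Sections \ref{sec:basic}--\ref{sec:prod} remain
valid in any model of $\ZFC$ in which $D$ is an additional predicate allowed in
the axiom schemes, for example in $\VV_\delta$ for inaccessible $\delta$. We use
Kunen's theorem in the form that every elementary embedding of $V_{\alpha+2}$
into itself is the identity \cite[Corollary 23.14]{Kan}.

Call a class $\Ce$ \emph{$D$-local in $z$} if, for some formula $\varphi$,
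\[
\Ce=\{B\mid\exists\gamma\in C^{(1)}\ (B,z\in V_\gamma\wedge
\VV_\gamma\models\varphi(B,z))\}.
\]
For $n>0$, the classes that are $C^{(n)}$-local in $z$ are exactly those that are
$\Sigma_{n+1}$-definable from $z$. Indeed, a $\Sigma_{n+1}$-statement is true if
and only if it holds in $V_\gamma$ for some $\gamma\in C^{(n)}$. Conversely, each
such $V_\gamma$ computes $C^{(n)}\cap\gamma$ correctly, so the map
$\theta\mapsto C^{(n)}\cap\theta$ is $\Sigma_{n+1}$-definable. Note also that
Definition \ref{def:width} gives the same notions for $D=C^{(1)}$ and
$D=\emptyset$.

Call $\theta\in C^{(1)}$ \emph{$D$-correct} if every statement with parameters in
$V_\theta$ that holds in $\VV_\gamma$ for some $\gamma\in C^{(1)}$ does so for
some $\gamma\in C^{(1)}\cap\theta$. These ordinals form a closed unbounded class.

If $(\kappa,\Aa)$ has an $(\eta,D)$-extension, then it has one of size $|V_\eta|$
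by the L\"owenheim--Skolem theorem. Hence the existence of such an extension is
decided correctly by every $\VV_\gamma$ with $\eta<\gamma\in C^{(1)}$. Moreover,
extensions continue to exist when $\eta$ or $\Aa$ is made smaller.

\begin{lemma}\label{lem:easyprod}
Let $\mu$ be $D$-strongly unfoldable of width $\lambda$. Then $\mu$ is
$D$-correct, and $\WPSR_\Ce(\kappa,\lambda)$ holds whenever
$\mu\leq\kappa\leq\lambda$ and the class of structures $\Ce$ is $D$-local in an
element of $V_\mu$.
\end{lemma}

\begin{proof}
Suppose that $z\in V_\mu$, $\mu\leq\gamma\in C^{(1)}$ and
$\VV_\gamma\models\varphi(z)$. Any $(\gamma+\omega,D)$-extension of
$(\mu,\emptyset)$ sees that such a $\gamma$ exists. Hence so does $\VV_\mu$. This
proves correctness, and it follows that $\Ce_0=\Ce\cap V_\mu$ is non-empty.

Let $X$ be a substructure of $\prod(\Ce\cap V_\kappa)$ of size at most $\lambda$,
and let $\gamma$ witness that $B\in\Ce$. Take a $(\theta,D)$-extension for the
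family $\{\Ce_0\}\cup\{f\res\Ce_0\mid f\in X\}$ with $\theta>\gamma$. In
$\VV_\mu$, everything that has a witness for membership in $\Ce$ belongs to
$\Ce_0$. Therefore $B\in\Ce_0^*$. An atomic formula that is true of
$f_1,\ldots,f_k$ in $X$ is true of $f_1(A),\ldots,f_k(A)$ in every $A\in\Ce_0$.
By elementarity, $f\mapsto(f\res\Ce_0)^*(B)$ is a homomorphism from $X$ to $B$.
\end{proof}

\begin{lemma}\label{lem:easySR}
Let $\kappa$ be $D$-shrewd of width $\lambda$.
\begin{enumerate}
\item $\kappa$ is $D$-strongly unfoldable of width $\lambda$.
\item If the class of structures $\Ce$ is $D$-local in some $z\in V_\kappa$, then
every $B\in\Ce$ of size at most $\lambda$ receives an elementary embedding from a
member of $\Ce\cap H_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use embeddings $j:X\to\VV_\theta$ as in Definition \ref{def:width}, with
$\theta$ large and the relevant objects in the range, and we denote preimages by
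bars. If $y\in\ran(j)$ has size at most $\lambda$, then $\bar y\subseteq X$,
because $\bar\lambda+1\subseteq X$.

(1) Let $c:V_\alpha\to\kappa$ with $\alpha<\kappa$. Then
$\bar\alpha=\alpha<\bar\kappa$ and $c(x)=j(\bar c(x))=\bar c(x)<\bar\kappa$ for
all $x$. So $\kappa$ is inaccessible. Suppose that $|\Aa|\leq\lambda$ and that
$(\kappa,\Aa)$ has no $(\eta,D)$-extension. By absoluteness,
$(\bar\kappa,\bar\Aa)$ has no $(\bar\eta,D)$-extension. But
$\langle\VV_\kappa,j(A)\rangle_{A\in\bar\Aa}$ is one, since $\bar\eta<\kappa$.

(2) Put $B$, $z$ and a witness $\gamma$ for $B\in\Ce$ into the range of $j$. Then
$\bar z=z$, so $\bar\gamma$ witnesses that $\bar B\in\Ce$. We have
$\bar B\in V_\kappa=H_\kappa$, and $j$ embeds $\bar B$ elementarily into $B$.
\end{proof}

\section{Shrewd reflection}\label{sec:shrewd}

Fix $D$ and an ordinal $\rho$. For an infinite cardinal $\lambda$, let
$\lambda^\flat=\sup(C^{(1)}\cap(\lambda+1))$, so that
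$|V_{\lambda^\flat}|\leq\lambda$. A \emph{frame of height $\theta$} is a tuple
$\langle\theta,X,\lambda,z\rangle$ in which $\theta\in C^{(1)}$, $\lambda$ is an
infinite cardinal, $X\prec\VV_\theta$ and
\[
\{\rho,z\}\cup(\lambda+1)\cup V_{\lambda^\flat}\subseteq X.
\]
To such a frame we attach the copy of
$\langle X,\in,D\cap X,\rho,\lambda,z\rangle$ with universe $X\times\{\theta\}$.
The class $\mathcal S$ of all these structures is $D$-local in $\rho$.

\begin{lemma}\label{lem:SR}
If $\HSR^-_{\mathcal S}(\kappa,\lambda)$ holds, then some cardinal in
$(\rho,\kappa]$ is $D$-shrewd of width $\lambda$.
\end{lemma}

\begin{proof}
Consider pairs $(\theta,z)$ with $\lambda,\rho<\theta\in C^{(1)}$ and
$z\in V_\theta$. A \emph{reflection} of $(\theta,z)$ is a frame
$\langle\bar\theta,X,\bar\lambda,\bar z\rangle$ together with an elementary
embedding $j:X\to\VV_\theta$ that sends $\rho,\bar\lambda,\bar z$ to
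$\rho,\lambda,z$. There is a frame $\langle\theta,Y,\lambda,z\rangle$ with
$|Y|=\lambda$, so our hypothesis gives a reflection of height less than $\kappa$.
Let $s(\theta,z)$ be the least height of a reflection of $(\theta,z)$, and let
$\sigma\leq\kappa$ be the supremum of all the ordinals $s(\theta,z)$. We show
that $\sigma$ is the desired cardinal.

If $\theta<\theta'\in C^{(1)}$, then a reflection $j$ of
$(\theta',\langle\theta,z\rangle)$ restricts to a reflection of $(\theta,z)$ of
the smaller height $j^{-1}(\theta)$. So $s$ has no largest value. It follows that
$\sigma$ is a limit of values of $s$, that $\sigma\in C^{(1)}$, and that
$\rho<\sigma\leq\lambda^\flat$.

Consider structures $\langle\VV_\gamma,\rho,P,y\rangle$ with
$\rho<\gamma\in C^{(1)}$, $P\subseteq V_\gamma$ and $y\in V_\gamma$. Call such a
structure \emph{minimal} if no structure of the same form and smaller height
embeds elementarily into it. Minimality is decided correctly by every
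$\VV_\theta$ with $\gamma<\theta\in C^{(1)}$.

\begin{claim*}
Every value of $s$ is the height of a minimal structure.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\langle\bar\theta,X,\bar\lambda,\bar z\rangle$ and $j$ form a reflection of
$(\theta,z)$ of least height. Suppose that
\[
i:\langle\VV_\gamma,\rho,X',\langle\lambda',z'\rangle\rangle\longrightarrow
\langle\VV_{\bar\theta},\rho,X,\langle\bar\lambda,\bar z\rangle\rangle
\]
is elementary. Since $X$ is a predicate, the Tarski--Vaught criterion transfers,
and $X'\prec\VV_\gamma$. The other requirements on a frame transfer as well.
Hence $\langle\gamma,X',\lambda',z'\rangle$ and $j\circ(i\res X')$ form a
reflection of $(\theta,z)$, and $\gamma\geq\bar\theta$.
\end{proof}

Now fix $(\theta,z)$ and take a reflection $j:X\to\VV_\theta$ of
$(\theta,\langle z,\sigma\rangle)$ of height $\bar\theta<\sigma$. Put
$\bar\sigma=j^{-1}(\sigma)$. By elementarity
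$\bar\sigma\leq\bar\lambda^\flat$, so $V_{\bar\sigma}\subseteq X$. Also by
elementarity, the heights of minimal structures are unbounded in $\bar\sigma$.

Let $M$ be a minimal structure of height $\gamma<\bar\sigma$. Then $j(M)$ is
minimal, and $j\res V_\gamma$ embeds $M$ elementarily into $j(M)$. Therefore
$j(\gamma)=\gamma$. By Kunen's theorem, $j\res V_{\gamma+2}$ is the identity.
Hence $j\res V_{\bar\sigma}$ is the identity, and $j$ is as required in
Definition \ref{def:width}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SR}]
Apply Lemmas \ref{lem:easySR} and \ref{lem:SR} with $D=C^{(n)}$.
\end{proof}

\section{Product reflection}\label{sec:prod}

Again fix $D$ and $\rho$. We read off a partial extender from a homomorphism, as
in \cite{Wil,BW,BL}. The use of closure points together with Kunen's theorem also
comes from these papers. We take the ultrapower of a rank-initial segment only,
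so that no closure of the family of measured sets under sequences is needed.

Let $Z$ be the class of all $\gamma\in C^{(1)}$ above $\rho$ such that, for every
inaccessible $\mu\in(\rho,\gamma)$, there is a limit ordinal
$\eta\in(\mu,\gamma)$ for which $(\mu,\POT{V_\mu})$ has no $(\eta,D)$-extension.
The least element of $C^{(1)}$ above $\rho$ belongs to $Z$. For
$\rho<\gamma\in C^{(1)}$, the set $Z\cap\gamma$ is uniformly definable from
$\rho$ over $\VV_\gamma$.

For $\gamma\in Z$, let $B_\gamma$ be the relational structure on $V_{\gamma+1}$
that has, for each formula, the relation defined by this formula in
$\langle V_{\gamma+1},\in,D\cap V_\gamma,\rho\rangle$. The class
$\mathcal R=\{B_\gamma\mid\gamma\in Z\}$ is $D$-local in $\rho$.

\begin{lemma}\label{lem:PSR}
If $\WPSR_{\mathcal R}(\kappa,\lambda)$ holds, then some cardinal in
$(\rho,\kappa]$ is $D$-strongly unfoldable of width $\lambda$.
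\end{lemma}

\begin{proof}
Suppose not. The set $\Gamma=Z\cap\kappa$ is non-empty. Put $\tau=\sup\Gamma$.
Then $\tau\in C^{(1)}$ and $|V_\tau|=\tau\leq\lambda$. Let $\theta$ be the least
$D$-correct ordinal above $\kappa$.

For each inaccessible $\mu\in(\rho,\kappa]$, fix $\Aa_\mu\subseteq\POT{V_\mu}$ of
size at most $\lambda$ such that $(\mu,\Aa_\mu)$ has no $(\eta,D)$-extension for
some $\eta$. By the correctness of $\theta$, we can take $\eta<\theta$. An
inaccessible $\mu\in(\kappa,\theta)$ is not $D$-correct. By Lemma
\ref{lem:easyprod} it is not $D$-strongly unfoldable of any width, and this too
is witnessed below $\theta$. Hence $\theta\in Z$.

Choose $Y\prec V_{\tau+\omega}$ of size at most $\lambda$ that includes
$V_\tau\cup\{\tau,D\cap V_\tau\}$ and all $\Aa_\mu$ with $\mu\leq\tau$. Put
$\Bb=Y\cap\POT{V_\tau}$, and note that $V_\tau\subseteq\Bb$. The functions
$B_\gamma\mapsto A\cap V_\gamma$, for $A\in\Bb$, form a substructure of
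$\prod_{\gamma\in\Gamma}B_\gamma$. A homomorphism from it to $B_\theta$ gives a
map $h:\Bb\to\POT{V_\theta}$ with the following property.
\begin{itemize}
\item[$(*)$] If $\varphi(A_1\cap V_\gamma,\ldots,A_k\cap V_\gamma)$ holds in
$\langle V_{\gamma+1},\in,D\cap V_\gamma,\rho\rangle$ for all $\gamma\in\Gamma$,
then $\varphi(h(A_1),\ldots,h(A_k))$ holds in
$\langle V_{\theta+1},\in,D\cap V_\theta,\rho\rangle$.
\end{itemize}

For $\alpha\leq\tau$ we have $\alpha\cap V_\gamma=\min(\alpha,\gamma)$. So $(*)$
shows that $h$ is a non-decreasing map from $\tau+1$ to $\theta+1$, that
$h(V_\alpha)=V_{h(\alpha)}$, that $h(\tau)=\theta$, and that $h$ fixes $0$,
$\omega$ and $\rho$. Let $\nu\leq\tau$ be least with $h(\nu)=\theta$.

Let $\alpha<\nu$. We can apply $(*)$ to statements of the form ``either
$\alpha\cap V_\gamma$ is the largest ordinal, or \dots''. The first alternative
covers the coordinates $\gamma\leq\alpha$, and it is false of $h(\alpha)$. In
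this way we see that $h(\alpha+1)=h(\alpha)+1$, so that $\nu$ is a limit ordinal,
and that $h\res V_\alpha:V_\alpha\to V_{h(\alpha)}$ is elementary. In particular,
if $h(\alpha)=\alpha$, then $h\res V_{\alpha+2}$ is the identity by Kunen's
theorem.

Let $\mu\leq\nu$ be the least ordinal moved by $h$. We have shown that $\mu$ is a
limit ordinal above $\omega$ and $\rho$, that $h\res V_\mu$ is the identity, and
that
\begin{equation}\label{eq:nofix}
h(\alpha)\neq\alpha\quad\text{whenever }\mu\leq\alpha\leq\tau.
\end{equation}
Moreover, $h(\mu)$ is a limit ordinal greater than $\mu$. Put
$\Bb_\mu=\Bb\cap\POT{V_\mu}$.

\begin{claim*}
The pair $(\mu,\Bb_\mu)$ has an $(h(\mu),D)$-extension, and $\mu$ is
inaccessible.
\end{claim*}

\begin{proof}[Proof of the Claim]
By $(*)$, the map $h:\Bb_\mu\to\POT{V_{h(\mu)}}$ is a Boolean homomorphism. It
commutes with preimages under maps built from pairing and projections, because
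each $V_{\min(\mu,\gamma)}$ is closed under these maps. So we can form the usual
extender ultrapower $N$ of $\langle\VV_\mu,A\rangle_{A\in\Bb_\mu}$. Its elements
are classes $[f,a]$, where $f:V_\mu\to V_\mu$ is in $Y$ and $a\in V_{h(\mu)}$,
and
\[
N\models\varphi([f_1,a_1],\ldots,[f_k,a_k])\iff
\vec a\in h\bigl(\{\vec x\in V_\mu^k\mid
V_\mu\models\varphi(f_1(x_1),\ldots,f_k(x_k))\}\bigr).
\]
For atomic formulas, including equality, this is the definition of $N$. For the
other formulas it follows by induction, since $Y$ contains the required Skolem
functions. The constant functions give an elementary embedding into $N$.

By $(*)$, the map $h$ sends the restrictions to $V_\mu$ of equality, of
membership, of $D$ and of the function $\alpha\mapsto V_\alpha$ to their
restrictions to $V_{h(\mu)}$. So we may identify $a\in V_{h(\mu)}$ with
$[\mathrm{id},a]$, and this respects these four relations. For $x\in V_\mu$ we
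have $h(\{x\})=\{x\}$, so $x$ is identified with the class of the constant
function with value $x$.

It remains to see that $a\in V_{h(\mu)}$ has no new elements in $N$. Suppose that
$[f,b]\mathrel{E}a$. This means that $\langle b,a\rangle\in h(R)$, where
$R=\{\langle x,y\rangle\in V_\mu\mid f(x)\in y\}$. For every $\gamma\in\Gamma$
and every $\langle x,y\rangle\in R\cap V_\gamma$ there is $w\in y$ with
$\langle x,w\rangle\in f\cap V_\gamma$. By $(*)$, there is $c\in a$ with
$\langle b,c\rangle\in h(f)$. Then $[f,b]=[\mathrm{id},c]$.

If $\mu$ were not inaccessible, then $Y$ would contain a cofinal map
$e:V_\alpha\to\mu$ with $\alpha<\mu$. The map $e^*$ would have the same domain
and the same values as $e$, and it would be cofinal in the ordinals of $N$. This
is impossible, because $\mu\in N$.
\end{proof}

If $\mu=\nu$, then the Claim gives a $(\theta,D)$-extension of $(\mu,\Aa_\mu)$,
contrary to the choice of $\Aa_\mu$. So $\mu<\nu\leq\tau$, and therefore
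$\Bb_\mu=\POT{V_\mu}$. Let $\xi\leq\tau$ be the least element of $Z$ above $\mu$.
The Claim and the definition of $Z$ imply that $\mu<h(\mu)<\xi$.

For each $\gamma\in\Gamma$ above $\mu$, the ordinal $\xi\cap V_\gamma=\xi$ is the
least element of $(Z\cap\gamma)\cup\{\gamma\}$ above $\mu$. Since
$h(\mu)<\theta$, it follows from $(*)$ that $h(\xi)$ is the least element of
$(Z\cap\theta)\cup\{\theta\}$ above $h(\mu)$. Thus $h(\xi)=\xi$, which
contradicts \eqref{eq:nofix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PSR}]
Apply Lemmas \ref{lem:easyprod} and \ref{lem:PSR} with $D=C^{(n)}$.
\end{proof}

\section{The ends of the scales}\label{sec:ends}

We first turn extensions into embeddings between transitive models. Here
$\ZFC^-$ includes Collection and the well-ordering principle.

\begin{lemma}\label{lem:embedding}
Let $\kappa$ be $D$-strongly unfoldable of width $\lambda=\lambda^\omega$. Let
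$W$ be a transitive set or class model of $\ZFC^-$ that contains $\kappa$ and
$M=V_\kappa\cap W$, with $|\POT{M}\cap W|\leq\lambda$. For every
$\theta\in C^{(1)}$ above $\kappa$, there are a $(\theta,D)$-extension $N$ of
$(\kappa,\POT{M}\cap W)$ and an elementary embedding $j:W\to W'$, with $W'$
transitive, such that $\crit(j)=\kappa$, $j(\kappa)\geq\theta$ and
\[
j(A)\cap V_\theta=A^*\cap V_\theta\quad\text{for all }A\in\POT{M}\cap W.
\]
\end{lemma}

\begin{proof}
Add to $\POT{M}\cap W$ the set
$\{\langle i,x\rangle\mid i<\omega,\ x\in A_i\}$ for every sequence
$\langle A_i\mid i<\omega\rangle$ of its members. Let $N$ be a
$(\theta+\omega,D)$-extension for the resulting family. As in the proof of Lemma
\ref{lem:PSR}, form an ultrapower $W'$ of $W$, using the functions $f\in W$ with
domain $M$, the seeds $a\in M^*\cap V_\theta$ and the map
$A\mapsto A^*\cap V_\theta$.

Suppose that $\langle[f_i,a_i]\mid i<\omega\rangle$ is descending, and put
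$A_i=\{\langle x,y\rangle\in M^2\mid f_{i+1}(y)\in f_i(x)\}$. The sequence
$\langle a_i\mid i<\omega\rangle$ belongs to $V_{\theta+\omega}\subseteq N$, and
$\langle a_i,a_{i+1}\rangle\in A_i^*$ for all $i$. The sets $A_i$ are coded by a
single predicate. So, by elementarity, there is a sequence
$\langle x_i\mid i<\omega\rangle$ with $\langle x_i,x_{i+1}\rangle\in A_i$ for
all $i$, which is absurd. We may therefore take $W'$ to be transitive. Let $j$ be
the ultrapower map.

For $f:M\to M$ put $k([f,a])=f^*(a)$. Then $k$ embeds
$\langle j(M),\in,j(A)\rangle_A$ elementarily into $\langle M^*,E,A^*\rangle_A$,
and $k(j(x))=x$ for $x\in M$. The range of $k$ includes the transitive set
$M^*\cap V_\theta$, so $k$ is the identity on this set, and in particular on
$\theta$. As $k$ preserves ranks, $j(M)\cap V_\theta=M^*\cap V_\theta$. The
conclusions follow.
\end{proof}

An inaccessible $\kappa$ is \emph{$C^{(n)}$-strongly unfoldable} \cite{BL} if,
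whenever $\kappa<\gamma\in C^{(n)}$ and $M\ni\kappa$ is a transitive model of
$\mathrm{ZF}^-$ of size $\kappa$ closed under shorter sequences, there is an
elementary $j:M\to N$ with $N\supseteq V_\gamma$ transitive, $\crit(j)=\kappa$,
$j(\kappa)>\gamma$ and $V_\gamma\prec_{\Sigma_n}V^N_{j(\kappa)}$. By
\cite[Theorem 9.4]{BL}, for $n>0$ this is equivalent to each of the following
statements, in which $\gamma$ ranges over the elements of $C^{(n)}$ above
$\kappa$.
\begin{itemize}
\item[(a)] If $A\subseteq V_\kappa$ and $V_\gamma\models\varphi(\kappa,A)$, then
$V_\beta\models\varphi(\alpha,A\cap V_\alpha)$ for some $\alpha<\beta<\kappa$
with $\beta\in C^{(n)}$.
\item[(b)] Every $z\in V_\gamma$ is in the range of an elementary
$j:X\to V_\gamma$, where $X\prec V_{\bar\gamma}$ for some
$\bar\gamma\in C^{(n)}\cap\kappa$, and where
$V_{\bar\kappa}\cup\{\bar\kappa\}\subseteq X$, $j\res\bar\kappa=\mathrm{id}$ and
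$j(\bar\kappa)=\kappa$ for some cardinal $\bar\kappa$.
\end{itemize}
A cardinal $\kappa$ is \emph{$\Sigma_{n+1}$-strong} \cite{BW} if, for every
$\theta$ and every class $A$ that is $\Sigma_{n+1}$-definable without parameters,
there is an elementary $j:V\to M$ with $M\supseteq V_\theta$ transitive,
$\crit(j)=\kappa$, $j(\kappa)>\theta$ and $A\cap V_\theta\subseteq j(A)$.

\begin{proposition}\label{prop:ends}
Let $n>0$.
\begin{enumerate}
\item $\kappa$ is $C^{(n)}$-strongly unfoldable if and only if it is
$C^{(n)}$-shrewd of width $\kappa$, if and only if it is $C^{(n)}$-strongly
unfoldable of width $\kappa$.
\item $\kappa$ is $\Sigma_{n+1}$-strong if and only if it is $C^{(n)}$-strongly
unfoldable of width $2^\kappa$, or equivalently of every width.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Assume (b). Given $\theta$ and $z$, apply (b) to $\langle\theta,z\rangle$ and
some $\gamma>\theta$. Both $V_\gamma$ and $V_{\bar\gamma}$ compute $C^{(n)}$
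correctly, so the restriction of $j$ to $X\cap V_{j^{-1}(\theta)}$ witnesses
$C^{(n)}$-shrewdness of width $\kappa$. By Lemma \ref{lem:easySR}, this implies
$C^{(n)}$-strong unfoldability of width $\kappa$. That in turn gives (a): in a
$(\gamma+\omega,C^{(n)})$-extension of $(\kappa,\{A\})$, the ordinals $\kappa$
and $\gamma$ witness the conclusion of (a) for $A^*$, and we apply elementarity.

(2) Let $\kappa$ be $\Sigma_{n+1}$-strong and let $\kappa<\theta\in C^{(n)}$.
Take $j:V\to M$ for the ordinal $\theta+1$ and the class $C^{(n)}$. Then
$\theta\in j(C^{(n)})$, so both $C^{(n)}\cap\theta$ and $j(C^{(n)})\cap\theta$
are equal to $(C^{(n)})^{V_\theta}$. Thus $j(V_\kappa)$, with the predicates
$j(A)$, is a $(\theta,C^{(n)})$-extension of $(\kappa,\POT{V_\kappa})$.

Conversely, apply Lemma \ref{lem:embedding} with $W=V$, $\lambda=2^\kappa$ and an
arbitrarily large $\theta\in C^{(n+1)}$. We get $V_\theta\subseteq W'$ and
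$j(C^{(n)})\cap\theta=C^{(n)}\cap\theta$. A true $\Sigma_{n+1}$-statement about
an element of $V_\theta$ holds in $V_\gamma$ for some
$\gamma\in C^{(n)}\cap\theta$, and hence it holds in $W'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bold}]
(2) By Theorem \ref{thm:PSR}, the principle holds for all $\Ce$ if and only if
$\kappa$ is $C^{(n)}$-strongly unfoldable of width $\lambda$ or a limit of
cardinals $\mu$ with this property. In the second case $2^\mu<\kappa\leq\lambda$
for these $\mu$, and Proposition \ref{prop:ends} applies.

(1) We use Bagaria's theorem \cite[Corollary 4.10 and Theorem 4.18]{BagCn}, in
the form of \cite[Theorems 1.2 and 1.4]{BL}. It says that $\mu$ is supercompact
(respectively $C^{(n-1)}$-extendible) or a limit of such cardinals if and only if
the following holds.
\begin{itemize}
\item[$(\dagger)_\mu$] If a class of structures is $\Sigma_{n+1}$-definable from
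parameters in $V_\mu$, then each of its members receives an elementary embedding
from a member in $H_\mu$.
\end{itemize}
Together with Lemmas \ref{lem:easyprod} and \ref{lem:easySR}, this proves the
implication from right to left.

Now assume $\WSR_\Ce(\kappa,\lambda)$ for all $\Ce$. Each $\Ce$ has a member of
size less than $\kappa$, and by \cite[Lemma 3.1]{BL} this means that
$\kappa\in C^{(n+1)}$. If $A\in\Ce$ has size less than $\kappa$, then it has a
copy $A'\in V_\kappa=H_\kappa$, and the $\Sigma_{n+1}$-statement that some member
of $\Ce$ is isomorphic to $A'$ has a witness in $V_\kappa$. So
$\HSR^-_\Ce(\kappa,\lambda)$ holds for all $\Ce$.

By Theorem \ref{thm:SR}, $\kappa$ is $C^{(n)}$-shrewd of width $\lambda$ or a
limit of cardinals $\mu$ with this property. Each such $\mu<\kappa$ satisfies
$(\dagger)_\mu$. Otherwise the correctness of $\kappa$ would give a
counterexample in $V_\kappa$, of size less than $\lambda$, contrary to Lemma
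\ref{lem:easySR}. Bagaria's theorem now finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:delta}]
Every $\Ce\subseteq V_\delta$ is $\Ce$-local in $V_\delta$, so (1) implies (2) by
Lemma \ref{lem:easyprod}. Given (2) and $D$, apply Lemma \ref{lem:PSR} inside
$\VV_\delta$ with $\rho=0$. We obtain $\mu\leq\kappa$ that is $D$-strongly
unfoldable of width $F(\kappa)\geq F(\mu)$.

For $\HSR^-$, use Lemmas \ref{lem:easySR} and \ref{lem:SR} instead. Shrewdness
passes from a width $\lambda$ to a smaller width $\lambda'$: put
$\langle\lambda',\theta,z\rangle$ into the range of an embedding $j$ for the
width $\lambda$, and restrict $j$ to $V_{j^{-1}(\theta)}$.
\end{proof}

\section{Separating the widths}\label{sec:force}

Throughout this section, $F(\beta)$ is an infinite cardinal greater than $\beta$.
An inaccessible cardinal closed under $F$ is called \emph{active}. A
\emph{transversal family} at an active $\alpha$ is a sequence
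$\langle f_\xi\mid\xi<F(\alpha)\rangle$ of functions from $\alpha$ to $\alpha$
such that, for all $\xi\neq\xi'$, there is a club of $\beta<\alpha$ with
\[
f_\xi(\beta)\neq f_{\xi'}(\beta)\quad\text{and}\quad
f_\xi(\beta)\leq f_0(\beta)<F(\beta).
\]
Such families obstruct embeddings in the same way as slim Kurepa trees do.

\begin{lemma}\label{lem:obstruct}
If there is a transversal family at $\kappa$, then $\kappa$ is not $F$-strongly
unfoldable of width $F(\kappa)$. If moreover $F(\beta)=|\beta+\omega|^{++}$, then
$\kappa$ is not measurable.
\end{lemma}

\begin{proof}
Take a $(\theta,F)$-extension, with $\theta>F(\kappa)$, for the functions $f_\xi$
and the witnessing clubs. Then $\kappa\in C^*$ for each of these clubs $C$. So
the $f_\xi^*(\kappa)$ are $F(\kappa)$ distinct ordinals, all at most
$f_0^*(\kappa)<F(\kappa)$, which is impossible. The same argument works in a
normal ultrapower, where the double successor of $\kappa$ is at most
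$\kappa^{++}$.
\end{proof}

We add a transversal family at every active cardinal, in such a way that
embeddings still lift to any part of the family of smaller size. The lifts are
obtained by fusion. This is a variant of the tuning fork method of Friedman and
Thompson \cite{FT}, which was applied to strong and Woodin cardinals in
\cite{FH,Cody}. Our reference for iterations and liftings is \cite{Cum}.

\subsection{Adding one family}

Let $\alpha$ be active and let $I$ be a set of ordinals with $0\in I$. Suppose
that $\omega\leq\beta<\alpha$, $0\in S\subseteq I$ and $|S|\leq|\beta|$. An
ordinal-valued function $r$ is \emph{$\beta$-good on $S$} if it is defined and
injective on $S$, if $r(\xi)\leq r(0)<F(\beta)$ for all $\xi\in S$, and if
$|r(0)\setminus r[S]|\geq|\beta|$. Such functions exist, with $r(0)=\beta$.
Goodness passes to subsets containing $0$. By the last requirement, a good
function with domain $S$ extends to a good function on any larger set of size at
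most $|\beta|$.

A condition $p$ in $\QQ(\alpha,I)$ consists of
\begin{itemize}
\item a club $C^p\subseteq\alpha\setminus\omega$,
\item a continuous $\subseteq$-increasing sequence
$\langle S^p_\beta\mid\beta\in C^p\rangle$ with $0\in S^p_\beta\subseteq I$ and
$|S^p_\beta|\leq|\beta|$, whose union we call $S^p$, and
\item a function
$m^p:(\alpha\times S^p)\setminus\bigcup_{\beta\in C^p}(\{\beta\}\times
S^p_\beta)\to\alpha$.
\end{itemize}
We put $q\leq p$ if $C^q\subseteq C^p$, $m^q\supseteq m^p$,
$S^q_\beta\cap S^p=S^p_\beta$ for all $\beta\in C^q$, and the row
$m^q(\beta,\cdot)$ is $\beta$-good on $S^p_\beta$ for all
$\beta\in C^p\setminus C^q$.

We can shrink $C^p$ to any smaller club by filling the omitted rows with good
functions, and we can add any element of $I$ to $S^p$. So a generic filter $g$
defines total functions $f_\xi$, for $\xi\in I$, by
$f_\xi(\beta)=m^p(\beta,\xi)$ for suitable $p\in g$. If $p\in g$ and
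$\beta\in C^p$, then $\xi\mapsto f_\xi(\beta)$ is $\beta$-good on $S^p_\beta$.
For $I=F(\alpha)$, we therefore obtain a transversal family.

The \emph{union} of a directed set of fewer than $\alpha$ conditions is given by
$C=\bigcap_pC^p$, $S_\beta=\bigcup_pS^p_\beta$ and $m=\bigcup_pm^p$. By
directedness, the rows of $m$ outside $C$ are total, and for $\beta\in C$ the
missing entries of row $\beta$ are exactly those in $S_\beta$. Hence
\begin{equation}\label{eq:union}
\text{the union is a lower bound, provided that $|S_\beta|\leq|\beta|$ for all
$\beta\in C$.}
\end{equation}
In particular, for $\gamma<\alpha$, descending sequences of length at most
$\gamma$ have lower bounds in the dense open set
$\{p\mid\min C^p\geq\gamma\}$. So $\QQ(\alpha,I)$ is
${\leq}\gamma$-strategically closed for every $\gamma<\alpha$.

For $\beta\in C^p$, a \emph{$\beta$-filling} of $p$ is a function $t$ on
$\bigcup\{\{\beta'\}\times S^p_{\beta'}\mid\beta'\in C^p\cap(\beta+1)\}$ such
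that each row $t(\beta',\cdot)$ is $\beta'$-good. There are fewer than $\alpha$
of them. Let $p\cat t\leq p$ be the condition obtained by adding $t$ to $m^p$ and
removing the ordinals $\leq\beta$ from $C^p$. If $p\in g$, then $p\cat t\in g$
for the $\beta$-filling $t$ given by the functions $f_\xi$.

\begin{lemma}\label{lem:fusion}
Let $\langle\Delta_\beta\mid\beta<\alpha\rangle$ be dense open subsets of
$\QQ(\alpha,I)$. Then densely many conditions $q$ satisfy
$q\cat t\in\Delta_\beta$ for all $\beta\in C^q$ and all $\beta$-fillings $t$ of
$q$.
\end{lemma}

\begin{proof}
Write $q\leq_\beta p$ if $q\leq p$ and the two conditions have the same club and
the same sets $S_{\beta'}$ up to and including $\beta$. They then have the same
$\beta$-fillings, and $q\cat t\leq p\cat t$ for each of these.

First fix $p$ and $\beta\in C^p$, and list the $\beta$-fillings of $p$ as
$\langle t_i\mid i<\gamma\rangle$, with $\beta<\gamma<\alpha$. Choose
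$p_0\leq_\beta p$ whose club misses $(\beta,\gamma]$. Given $p_i$, take
$r\leq p_i\cat t_i$ in $\Delta_\beta$. Form $p_{i+1}$ from $r$ by erasing the
entries of $t_i$ and restoring $C^p\cap(\beta+1)$ with its sets $S^p_{\beta'}$.
Then $p_{i+1}\leq_\beta p_i$ and $p_{i+1}\cat t_i=r$. At limit stages take
unions. Here \eqref{eq:union} applies, because the sets $S_{\beta'}$ with
$\beta'\leq\beta$ are constant and all other points of the club exceed $\gamma$.
We end with $p_\gamma\leq_\beta p$ such that $p_\gamma\cat t\in\Delta_\beta$ for
all $t$.

Now start from any condition $q_0$ and build
$\langle q_i,\beta_i\mid i<\alpha\rangle$. Let $\beta_i$ be the $i$-th element of
$C^{q_i}$, and obtain $q_{i+1}\leq_{\beta_i}q_i$ by the previous paragraph. At a
limit stage $i$ take the union. The points of its club below
$\sup_{k<i}\beta_k$ are the $\beta_k$, where the sets $S_{\beta_k}$ have
stabilized, and all other points are at least $i$. So \eqref{eq:union} applies,
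and $\beta_i=\sup_{k<i}\beta_k$. The union $q$ of the whole sequence has the club
$\{\beta_i\mid i<\alpha\}$ and the sets $S^q_{\beta_i}=S^{q_i}_{\beta_i}$. These
exhaust $\bigcup_iS^{q_i}$, because $S^{q_k}_{\beta_i}\subseteq
S^{q_i}_{\beta_i}$ for $k\leq i$. So $q$ is a condition, and
$q\leq_{\beta_i}q_{i+1}$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:Q}
Assume $2^\alpha=\alpha^+$ and let $g$ be $\QQ(\alpha,I)$-generic over $V$.
\begin{enumerate}
\item Every set of at most $\alpha$ ordinals in $V[g]$ is covered by a set of
size $\alpha$ in $V$, and all cofinalities are preserved.
\item If $0\in J\subseteq I$ and $J\in V$, then $g_J=g\cap\QQ(\alpha,J)$ is
$\QQ(\alpha,J)$-generic over $V$.
\item For each cardinal $\lambda\geq\alpha$, every subset of $\lambda$ in $V[g]$
belongs to $V[g_J]$ for some such $J$ of size at most $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\res J$ be obtained by restricting $p$ to the coordinates in $J$. Then
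$p\leq p\res J$. Suppose that $q\leq p\res J$ in $\QQ(\alpha,J)$. Take the club
$C^q$, the sets $S^q_\beta\cup S^p_\beta$ and the function $m^q\cup m^p$. For
each $\beta\in C^p\setminus C^q$, complete row $\beta$ by extending its good part
on $S^p_\beta\cap J$ to a good function on $S^p_\beta$. This gives $r\leq p$ with
$r\res J=q$. So $p\mapsto p\res J$ is a projection, and (2) follows.

Given a name $\dot f$ for a function from $\alpha$ to the ordinals, let
$\Delta_\beta$ consist of the conditions deciding $\dot f\res\beta$, and take
$q\in g$ as in Lemma \ref{lem:fusion}. All values of $\dot f$ are decided by
conditions $q\cat t\in g$, and there are only $\alpha$ conditions of the form
$q\cat t$. This proves the covering property. It also proves (3) for
$\lambda=\alpha$, with $J=S^q$.

Among any $\alpha^{++}$ conditions, the $\Delta$-system lemma gives two, say $p$
and $q$, with the same restriction to $S^p\cap S^q$. These are compatible. So the
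forcing has the $\alpha^{++}$-chain condition. This completes the proof of (1).
By considering nice names, it also gives (3) for $\lambda>\alpha$.
\end{proof}

\subsection{The iteration}

Assume $\GCH$. Let $\Omega$ be a Mahlo cardinal, or else let $\Omega=\On$ and
assume that there are only boundedly many inaccessibles. Let $F:\Omega\to\Omega$.
Let $\PP$ be the Easton support iteration that forces with
$\QQ(\alpha,F(\alpha))$ at each active $\alpha<\Omega$, and let $G$ be
$\PP$-generic over $V$.

The usual factoring arguments and Lemma \ref{lem:Q} show that $\PP$ preserves
cofinalities. For active $\alpha$ we have $|\PP_\alpha|\leq\alpha$, and in
$V[G_\alpha]$ the cardinal $\alpha$ is inaccessible and $\GCH$ holds from
$\alpha$ on. Moreover, $V_\alpha^{V[G]}=V_\alpha^{V[G_\alpha]}$, and the stages
after $\alpha$ add no sequences of ordinals of length $F(\alpha)$. In $V[G]$,
every active cardinal below $\Omega$ carries a transversal family.

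If $\Omega$ is Mahlo, let $D\in V[G]$ be any subset of $V_\Omega^{V[G]}$. If
$\Omega=\On$, let $D=\emptyset$. There is a sequence
$\langle\dot D_\eta\mid\eta<\Omega\rangle$ in $V$ such that
$\dot D_\eta\in V_\Omega$ is a name, for a proper initial segment of the
iteration, with $\dot D_\eta^G=D\cap V_\eta^{V[G]}$. In the first case this
follows from the $\Omega$-chain condition, and in the second case we take empty
names. Let $T\subseteq V_\Omega$ code this sequence together with $F$.

Recall that $\kappa$ is \emph{$\theta$-strong for $T$} if some elementary
$j:V\to M$ with critical point $\kappa$ satisfies $j(\kappa)\geq\theta$,
$V_\theta\subseteq M$ and $j(T\cap V_\kappa)\cap V_\theta=T\cap V_\theta$.

\begin{lemma}\label{lem:lift}
Suppose that, in $V$, the cardinal $\kappa<\Omega$ is $\theta$-strong for $T$ for
all $\theta<\Omega$. Then, in $V_\Omega^{V[G]}$, it is $D$-strongly unfoldable of
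every width $\lambda\in[\kappa,F(\kappa))$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\kappa$ is active and that
$\dot D_\eta\in V_\kappa$ for $\eta<\kappa$. Hence
$D\cap V_\kappa^{V[G]}\in V[G_\kappa]$. In $V[G]$, fix a family $\Aa$ of at most
$\lambda$ subsets of $V_\kappa$ and a limit ordinal $\eta\in(\kappa,\Omega)$. The
family is coded by a subset of $\lambda$. By Lemma \ref{lem:Q}, it belongs to
$V[G_\kappa][g]$, where $g$ is the part of the stage $\kappa$ generic in
$\QQ(\kappa,J)$, for some $J\in V[G_\kappa]$ of size at most $\lambda$.

\emph{Choice of the embedding.} Work in $V$. Let $\theta_0<\Omega$ be a singular
cardinal above $\eta$ that is closed under $F$, with
$\dot D_\eta\in V_{\theta_0}$. Let $\theta$ be the $\kappa^+$-th element of
$C^{(1)}$ above $\theta_0$. Choose a $(\kappa,\theta)$-extender whose ultrapower
map $j:V\to M$ witnesses that $\kappa$ is $\theta$-strong for $T$, with
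$j(\kappa)$ as small as possible. Then ${}^\kappa M\subseteq M$. The interval
$[\theta_0,\theta]$ contains no inaccessible of $V$ or of $M$. In particular,
$j(\kappa)>\theta$.

The restrictions of the extender to lengths below $\theta$ lie in $M$. So, in
$M$, the cardinal $\kappa$ is $\theta'$-strong for $j(T)$ for all
$\theta'<\theta$. It is not $\theta$-strong for $j(T)$ there, because a
witnessing $(\kappa,\theta)$-extender would also be a witness in $V$, and it
would send $\kappa$ below $(\theta^+)^M<j(\kappa)$. For $\beta<\kappa$, let
$u(\beta)$ be the least $\theta'<\kappa$ such that $\beta$ is not
$\theta'$-strong for $T$, and let $u(\beta)=0$ if there is none. Then
$j(u)(\kappa)=\theta$.

\emph{Lifting through $\PP_\kappa$.} In $M$, we have
$j(\PP_\kappa)\cong\PP_\theta*\dot{\mathbb R}$, where $\mathbb R$ is
${\leq}\theta$-strategically closed in $M[G_\theta]$. We also have
$V_\theta^{V[G]}\subseteq M[G_\theta]$. By the $\kappa$-chain condition,
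$M[G_\kappa]$ is closed under $\kappa$-sequences in $V[G_\kappa]$. By Lemma
\ref{lem:Q}(1), each $\kappa$-sequence of ordinals in $V[G_\theta]$ is the
composition of a sequence in $V[G_\kappa]$ with a function from $\kappa$ to
$\kappa$. Hence $M[G_\theta]$ is closed under $\kappa$-sequences in
$V[G_\theta]$.

Every dense open subset of $j(\PP_\kappa)$ in $M$ has the form $j(e)(a)$, with
$e:[\kappa]^{<\omega}\to\POT{\PP_\kappa}$ and $a\in[\theta]^{<\omega}$. For a
fixed $e$, the corresponding $\theta$ dense open subsets of $\mathbb R$ have a
dense intersection. There are only $\kappa^+$ functions $e$. So we can build an
$M[G_\theta]$-generic filter on $\mathbb R$ in $\kappa^+$ steps in $V[G_\theta]$.
This lifts $j$ to $j:V[G_\kappa]\to M[G']$, with $G'_\theta=G_\theta$.

\emph{Lifting through $\QQ(\kappa,J)$.} In $V[G_\kappa]$, fix an injection $r$ on
$J$ such that $r(0)=\lambda$ and all other values are even ordinals below
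$\lambda$. Let $p\in g$. Then $C^{j(p)}\cap(\kappa+1)=C^p\cup\{\kappa\}$. We have
$S^{j(p)}_\beta=j[S^p_\beta]$ for $\beta\in C^p$, and so
$S^{j(p)}_\kappa=j[S^p]$ by continuity. Define
\[
t_p(\beta,j(\xi))=f_\xi(\beta)\quad(\beta\in C^p,\ \xi\in S^p_\beta),\qquad
t_p(\kappa,j(\xi))=r(\xi)\quad(\xi\in S^p).
\]
By closure, $t_p\in M[G']$. It is a $\kappa$-filling of $j(p)$: the rows below
$\kappa$ are good because $p\in g$, and row $\kappa$ is good because
$\lambda<F(\kappa)=j(F)(\kappa)$. Put $p^+=j(p)\cat t_p$.

If $q\leq p$ are in $g$, then each entry of $t_p$ occurs either in $t_q$ or, for
rows in $C^p\setminus C^q$, in $m^{j(q)}$. Hence $q^+\leq p^+$. So the conditions
$p^+$ generate a filter $g'\supseteq j[g]$ on $j(\QQ(\kappa,J))$.

To see that $g'$ is generic, write a given dense open set in $M[G']$ as
$j(e)(a)$, where $a\in[\theta]^{<\omega}$ and all values of $e\in V[G_\kappa]$
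are dense open. The sets
\[
\Delta_\beta=\bigcap\{e(x)\mid x\in[u(\beta)]^{<\omega}\}\qquad(\beta<\kappa)
\]
are dense open. Take $q\in g$ as in Lemma \ref{lem:fusion}. By elementarity,
$q^+\in j(\vec\Delta)_\kappa\subseteq j(e)(a)$.

We obtain a lift $j:V[G_\kappa][g]\to M[G'][g']$ in $V[G]$. The target model has
the same $V_\eta$ as $V[G]$. The agreement between $T$ and $j(T)$ gives
\[
j(D\cap V_\kappa^{V[G]})\cap V_\eta^{V[G]}=\dot D_\eta^{G}
=D\cap V_\eta^{V[G]}.
\]
So $j(V_\kappa^{V[G]})$, with the images of the predicates, is an
$(\eta,D)$-extension of $(\kappa,\Aa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:force}]
Force with $\PP$ for $\Omega=\delta$. An $F$-strongly unfoldable cardinal is
$F$-correct, and hence active. So (2) and (3) follow from Lemma
\ref{lem:obstruct}. Given $D$, the Woodinness of $\delta$ provides a cardinal as
in Lemma \ref{lem:lift} (see \cite[Theorem 26.14]{Kan}). This proves the first
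part of (1).

Now let $\delta$ be a Vop\v{e}nka cardinal in $V$. Replacing $D$ by
$(D\times\{0\})\cup(F\times\{1\})$, we may assume that $D$ codes $F$. By
\cite[Exercise 24.19]{Kan}, there is $\kappa<\delta$ such that, in $V$, for every
$\zeta\in(\kappa,\delta)$ there is an elementary embedding
\[
j:\langle V_\zeta,\in,T\cap V_\zeta\rangle\longrightarrow
\langle V_{\zeta'},\in,T\cap V_{\zeta'}\rangle
\]
with critical point $\kappa$ and $j(\kappa)>\zeta$. As before, $\kappa$ is active
and $D\cap V_\kappa^{V[G]}\in V[G_\kappa]$.

Let $\kappa\leq\lambda<F(\kappa)$. In $V_\delta^{V[G]}$, let $\Ce$ be a class of
structures that is $D$-local in an element of $V_\kappa$, and let $B\in\Ce$ have
size $\lambda$. Let $\eta$ be a limit ordinal above a witness for $B\in\Ce$. A
copy $B'$ of $B$ with universe $\lambda$ lies in a model $V[G_\kappa][g]$ as in
the proof of Lemma \ref{lem:lift}. Take $j$ for a large active $\zeta$. Then
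$\zeta'\leq\delta$, since $F$ is total on $\zeta'$, and
$j(\PP_\kappa)=\PP_{j(\kappa)}$. So $j$ lifts to
$j:V_\zeta[G_\kappa]\to V_{\zeta'}[G_{j(\kappa)}]$.

Define $p^+$ for $p\in g$ as before. These conditions form a directed set in
$V_{\zeta'}[G_{j(\kappa)}]$ of size at most
$\lambda^\kappa\leq\lambda^+\leq F(\kappa)$. For some $p\in g$, the club $C^p$
consists of closure points of $F$, and then $\min C^{p^+}>F(\kappa)$. So
\eqref{eq:union} gives a lower bound for all $p^+$. By forcing below it over
$V[G]$, we lift $j$ to
\[
j:V_\zeta[G_\kappa][g]\longrightarrow V_{\zeta'}[G_{j(\kappa)}][g'].
\]

Let $\Ce_0$ be the set of members of $\Ce$ that have a witness below $\kappa$.
The structure $j(\VV_\kappa^{V[G]})$ has $\VV_\eta^{V[G]}$ as a rank-initial
segment, so $B\in j(\Ce_0)$. The target model contains $j\res\lambda$ and an
isomorphism of $B$ with $B'$. It therefore sees that a member of $j(\Ce_0)$
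embeds elementarily into $j(B')$. By elementarity, a member of $\Ce_0$ embeds
elementarily into $B'$. This proves $\HSR^-_\Ce(\kappa,\lambda)$.

By Lemma \ref{lem:SR}, some $\mu\leq\kappa$ is $D$-shrewd of width $\lambda$ in
$V_\delta^{V[G]}$. If $\mu<\kappa$, then $F(\mu)<\kappa\leq\lambda$, and Lemma
\ref{lem:easySR} contradicts (2). Hence $\mu=\kappa$.
\end{proof}

\section{The strength of width \texorpdfstring{$\kappa^+$}{kappa+}}

We use the following facts about the core model $K$, which hold if there is no
inner model with a strong cardinal (see \cite[Chapters 7 and 8]{Zem}, and
\cite[Theorem 1.1]{JS} for the complexity of the definition). The class $K$ is a
$\Sigma_2$-definable extender model of $\ZFC+\GCH$. Every elementary embedding of
$K$ into a transitive class is the map of a normal linear iteration of $K$
without drops. In such an iteration the indices of the extenders increase, and
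the first extender used does not belong to the last model.

\begin{lemma}\label{lem:K}
If $\kappa$ is strongly unfoldable of width $\kappa^+$, then there is an inner
model with a strong cardinal.
\end{lemma}

\begin{proof}
Suppose not. As no cardinal is strong in $K$, for each $\mu$ the indices of the
total extenders on the $K$-sequence with critical point $\mu$ have a supremum
$o(\mu)$. Choose $\theta\in C^{(2)}$ above $\kappa$ and closed under $o$.

We have $(\kappa^+)^\omega=\kappa^+$, and $K$ contains at most $\kappa^+$ subsets
of $M=V_\kappa\cap K$. Apply Lemma \ref{lem:embedding} to get $j:K\to W'$. If
$x\in K\cap V_\theta$, then the $\Sigma_2$-definition of $K$ holds of $x$ in
$V_\gamma$ for some $\gamma\in C^{(1)}\cap\theta$. In $V_\kappa$, every set with
such a witness belongs to $M$. Hence
$K\cap V_\theta\subseteq M^*\cap V_\theta\subseteq W'$.

Consider the iteration that yields $j$. Its first extender lies in
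$K\setminus W'$, so all its indices are at least $\theta$. By induction, all its
critical points are at least $\theta$ as well. Indeed, as long as the iteration
map fixes all ordinals below $\theta$, it fixes $o(\mu)$ for $\mu<\theta$. The
next extender is total and has index at least $\theta$, so its critical point is
not below $\theta$. This contradicts $\crit(j)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:con}]
By Theorem \ref{thm:PSR}, (3) implies (2). By the same theorem, (2) implies that
some $\mu\leq\kappa$ is strongly unfoldable of width $\kappa^+\geq\mu^+$. Lemma
\ref{lem:K} then gives an inner model of (1).

If (1) is consistent, then it is consistent with $\GCH$. By cutting the universe,
we may also assume that there is no inaccessible above the strong cardinal
$\kappa$. Let $F(\beta)=|\beta+\omega|^{++}$, $\Omega=\On$ and $D=\emptyset$.
Each $V_\theta$ with $\theta\in C^{(1)}$ computes $F$ correctly, so $\kappa$
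satisfies the hypothesis of Lemma \ref{lem:lift}. Every inaccessible is active.
By Lemmas \ref{lem:lift} and \ref{lem:obstruct}, statement (3) holds in $V[G]$.
\end{proof}

For the other scale we adapt Jensen's proof that square fails at subcompact
cardinals.

\begin{proposition}\label{prop:square}
If $\kappa$ is shrewd of width $\kappa^+$, then $\square_\kappa$ fails, and there
is an inner model with a proper class of strong cardinals and a proper class of
Woodin cardinals.
\end{proposition}

\begin{proof}
Suppose that $\langle C_\xi\mid\xi<\kappa^+\rangle$ is a
$\square_\kappa$-sequence, and put it into the range of an embedding $j$ as in
Definition \ref{def:width}. Then $\bar\lambda=\bar\kappa^+<\kappa$. The ordinal
$\beta=\sup j[\bar\lambda]<\kappa^+$ has cofinality $\bar\lambda$, and
$j[\bar\lambda]$ is closed under limits of cofinality $\omega$. So
$j[\bar\lambda]$ contains $\bar\lambda$ limit points $\xi$ of $C_\beta$. The
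order types of the sets $C_\xi=C_\beta\cap\xi$ are distinct elements of
$\ran(j)\cap\kappa=\bar\kappa$, a contradiction.

By Lemma \ref{lem:easySR} and Proposition \ref{prop:ends}, $\kappa$ is weakly
compact, so $\square(\kappa)$ fails as well. By \cite[Theorem 0.1]{JSSS}, the
failure of both principles at a countably closed regular cardinal
$\kappa\geq\aleph_3$ yields the inner model.
\end{proof}

We have proved a matching lower bound for product reflection only for
$\Sigma_2$-definable classes. We leave open whether $C^{(n)}$-strong
unfoldability of width $\kappa^+$ is equiconsistent with a $\Sigma_{n+1}$-strong
cardinal for $n>1$, and whether the statements on product reflection in Corollary
\ref{cor:delta} with $F(\kappa)=\kappa^+$ are equiconsistent with a Woodin
cardinal. The maximality theorem of Schimmerling and Steel \cite{SS} suggests
that both answers are positive.

\end{document}
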